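\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem*{mainthrm}{Theorem \ref{thrm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\grid}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Cyclic Hopfoids, Double Groupoids, and the Symplectic Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ca\~nez described the symplectic double groupoids with surjective double source map as \emph{hopfoids} in the symplectic category. We prove a correspondence which covers all symplectic double groupoids, including the doubles of Lu and Weinstein. They are exactly the \emph{cyclic hopfoids}, in which a product and a coproduct are tied together by a rotation of order three. No $*$-structure, positivity or base is assumed, and every composition in the axioms is strongly transversal. The original axioms have this last property only for vacant double groupoids over a discrete base, and we show that no other choice of diagrams in the original data can repair this.

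The proof attaches to each symplectic double groupoid a cyclic nerve in the symplectic category. We also prove Ca\~nez's conjecture that every symplectic orbifold is induced by a simplicial symplectic manifold, with the presenting groupoid prescribed in advance.
\end{abstract}

\maketitle

\section{Introduction}

Let $G \rightrightarrows M$ be a Lie groupoid. The cotangent lifts of its structure maps are canonical relations, and they make $T^*G \rightrightarrows T^*M$ resemble a groupoid in the symplectic category. Ca\~nez \cite{C1} axiomatized this structure under the name \emph{symplectic hopfoid}. A hopfoid has a total space $S$ and a base $C$, both strongly positive $*$-comonoids, together with a target, source, unit, product and antipode. These satisfy eight conditions, in which all compositions must be strongly transversal.

His main theorem \cite[Theorem 3.8.1]{C1}, published later in \cite{C2}, matches pairs of dual hopfoids with the symplectic double groupoids that are \emph{full}, meaning that the double source map is surjective. It extends Zakrzewski's theorem \cite{Z} on double groups. Two questions remain:
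\begin{itemize}
\item What corresponds to a double groupoid which is not full?
\item Can the correspondence be expressed by strongly transversal compositions?
\end{itemize}

The first matters because the basic examples, the doubles of Poisson--Lie groups \cite{LW}, need not be full; see \cite{S,MT}. The second matters because the transversality demanded in \cite{C1} usually fails. We show in Proposition~\ref{prop:old} that it forces the double source map to be bijective and the double base to be discrete. Read literally, the theorem of \cite{C1} therefore fails for $T^*G$ whenever $\dim M>0$. This objection concerns transversality only, and not the commutativity of the diagrams as relations between sets.

We answer both questions with one structure. Here is an outline of the results.

\subsection{Cyclic Hopfoids}
A groupoid has a manifold $G^{(2)}$ of composable pairs, on which $(g,k) \mapsto ((gk)^{-1},g)$ has order three. A \emph{cyclic hopfoid} (Definition~\ref{defn:hopf}) is a symplectic monoid and comonoid $S$ with an antipode, together with an analog of this: a symplectic manifold $Q$, a rotation $\theta$ of $Q$, and a pairing $J: S \times S \to Q$. The main result is:

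\begin{mainthrm}
On any symplectic manifold, symplectic double groupoid structures are in $1$-$1$ correspondence with cyclic hopfoid structures, where $(Q,\theta,J)$ is taken up to unique isomorphism. The double groupoid is full if and only if $J$ is a reduction.
\end{mainthrm}

In \cite{C1} the comonoid is a strongly positive $*$-comonoid, hence already a groupoid. Here neither the product nor the transposed coproduct is assumed to be single-valued, and no $*$-structure is given. Both groupoid structures and the interchange law are consequences of the axioms.

The definition had to change. Theorem~\ref{thrm:nogo} shows that no family of strongly transversal diagrams in the data of \cite{C1} characterizes symplectic double groupoids, even the full ones.

\subsection{Nerves and Orbifolds}
The manifold $Q$ is an open subset of the degree two part of a \emph{nerve}. This is a cyclic object in the symplectic category which generalizes $T^*G^{(\bullet)}$ and exists for every symplectic double groupoid (Theorem~\ref{thrm:nerve}). A separate simplicial construction, Theorem~\ref{thrm:orb}, proves \cite[Conjecture 4.5.1]{C1} on symplectic orbifolds.

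\subsection{Earlier Work}
Several ideas are borrowed. An identity of order three for the fusion operator is part of Baaj and Skandalis's definition of a Kac system \cite{BS}. Our nerve is a geometric analog of the cyclic modules of Hopf algebras \cite{CM}, in particular of their description by coinvariants \cite{KR}. Reduction by a lagrangian subgroupoid is standard \cite{Ca,CrM}, and in degree zero ours is Ca\~nez's construction of the core. For a single product, the links among groupoids, Frobenius monoids and paracyclic sets are developed in \cite{HCC,CMS}.

\subsection*{Notation and Conventions}
Manifolds are Hausdorff and second countable, and submanifolds are embedded. The symplectic manifold $(S,\omega)$ has constant dimension $2\delta$. Manifolds built from it may have components of different dimensions. A bar reverses a symplectic form, $\sigma$ exchanges two factors, and $\circ$ always means composition of relations.

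\section{The Symplectic Category}

A \emph{canonical relation} $\Lambda: X \to Y$ is a closed lagrangian submanifold of $\overline X \times Y$, with transpose $\Lambda^t: Y \to X$. We call it a \emph{partial reduction} if its projection to $X$ is an embedding and its projection to $Y$ is a submersion. It is then a submersion $\dom\Lambda \to Y$. If in addition $\dom\Lambda$ is closed and $\im\Lambda = Y$, then $\Lambda$ is a \emph{reduction} and $\Lambda^t$ is a \emph{coreduction}.

A \emph{trajectory} of $\Lambda_n \circ \cdots \circ \Lambda_1$ is a sequence $(x_0,\dots,x_n)$ with $(x_{i-1},x_i) \in \Lambda_i$. Its \emph{ends} are $x_0$ and $x_n$. The composite is \emph{transversal} if the fiber product defining the trajectories is. It is \emph{strongly transversal} if moreover the map from trajectories to ends is a proper embedding. Equations between such composites hold in the Wehrheim--Woodward category. We use three standard facts; see \cite[Chapter 2]{C1} and \cite{W}.
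\begin{enumerate}[(F1)]
\item For a transversal composite, the map to the ends is an immersion. The composite is therefore strongly transversal if each trajectory is given by a continuous function of its ends, defined on a closed set. We then say that \emph{the ends determine the trajectory continuously}.
\item For a strongly transversal composite, the tangent bundle is the composite of the relations $T\Lambda_i$, and trajectories of the $T\Lambda_i$ are also determined by their ends.
\item $\Lambda' \circ \Lambda$ is strongly transversal if $\Lambda$ is a reduction or $\Lambda'$ is a coreduction.
\end{enumerate}

A \emph{symplectic monoid} is given by canonical relations $m: S \times S \to S$ and $e: pt \to S$ which satisfy the associative and unit laws with strongly transversal compositions. A \emph{symplectic comonoid} $(\Delta,\varepsilon)$ is the transpose of a symplectic monoid.

\begin{thrm}[Zakrzewski \cite{Z}]\label{thrm:Z}
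Let $(S,m,e)$ be a symplectic monoid, and let $x \mapsto x^*$ be an anti-symplectic involution which reverses $m$ and satisfies $\bigcup_x m(x,x^*) = e(pt)$. Then $m$ is the product of a symplectic groupoid with units $e(pt)$ and inverse $*$. Every symplectic groupoid arises in this way.
\end{thrm}

\section{Preliminaries on Double Groupoids}

Suppose that a set $S$ has two groupoid structures, and identify objects with unit arrows.
\begin{itemize}
\item The \emph{horizontal} product $xy$ is defined when $rx = \ell y$, where $\ell,r: S \to V$ give the left and right units. The inverse is $x^h$.
\item The \emph{vertical} product $x \star y$ is defined when $bx = ty$, where $t,b: S \to H$ give the top and bottom units. The inverse is $x^v$.
\end{itemize}
A \emph{grid} is an array $\grid xyzw$ for which $xy$, $zw$, $x \star z$ and $y \star w$ are defined. The \emph{interchange law} for it says that both sides of
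\begin{equation}\label{int}
(xy) \star (zw) = (x \star z)(y \star w)
\end{equation}
are defined and equal.

\begin{defn}
The two structures form a \emph{double groupoid} if $t,b$ are horizontal homomorphisms, $\ell,r$ are vertical homomorphisms, and every grid satisfies \eqref{int}. It is a \emph{symplectic double groupoid} if $S$ is a symplectic manifold and both structures are symplectic groupoids.
\end{defn}

In a double groupoid, $t$ and $b$ commute with $\ell$ and $r$. Each inversion is an automorphism of the other product, and the two inversions commute. The sides $H$ and $V$ are groupoids over the \emph{double base} $M := H \cap V$. The \emph{double source map} is
\[
(t,\ell): S \to H \times_M V,
\]
and the maps at the other three corners differ from it by inversions. We call $S$ \emph{full} if this map is surjective and \emph{vacant} if it is bijective.

The smoothness conditions usually included in the definition hold automatically:

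\begin{lem}\label{lem:corner}
In a symplectic double groupoid, $M$ is a closed submanifold, $H$ and $V$ are Lie groupoids over $M$, and the four corner maps are submersions.
\end{lem}

\begin{proof}
The set $M$ is the image of the smooth idempotent $t\ell$, so it is a closed submanifold and $T_pM = dt(T_pV)$. For $a \in H$ we have
\[
d\ell(T_aH) = d\ell\,dt(T_aS) = dt\,d\ell(T_aS) = dt(T_{\ell a}V) = T_{\ell a}M.
\]
Thus $H$ is a Lie groupoid over $M$, and by symmetry so is $V$.

For the last claim it suffices to show that $\ell$ maps the $t$-fiber of $S$ through $x$ submersively to the $t$-fiber of $V$ through $\ell x$. Since $\ell(x \star z) = \ell x \star \ell z$, vertical translation reduces this to the case $x \in H$. Given $\xi \in T_{\ell x}V$ with $dt(\xi) = 0$, choose $\eta \in T_xS$ with $d\ell(\eta) = \xi$. Then $\eta - dt(\eta)$ lies in $\ker dt$ and also maps to $\xi$.
\end{proof}

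Both $H$ and $V$ have dimension $\delta$. Translating source fibers shows that $\dim M$ is the same at the two ends of any of their arrows. So $S$ is a disjoint union of double groupoids on which $\mu := \dim M$ is constant, and in dimension counts we treat these one at a time.

\begin{lem}\label{lem:int}
Two groupoid structures on a set form a double groupoid if $h$ is a vertical automorphism and every grid satisfies \eqref{int}.
\end{lem}

\begin{proof}
The array $\grid{tx}{(tx)^h}{x}{x^h}$ is a grid, and \eqref{int} gives $\ell tx \star \ell x = \ell x$. Hence $\ell t = t\ell$. In the same way $\ell b = b\ell$, and replacing $x$ by $x^h$ gives $rt = tr$ and $rb = br$. Now if $xy$ is defined, then $\grid{tx}{ty}{x}{y}$ is a grid, and \eqref{int} gives $t(xy) = (tx)(ty)$. The arguments for $b$, $\ell$ and $r$ are the same.
\end{proof}

\section{Cyclic Hopfoids}

\begin{defn}\label{defn:hopf}
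A \emph{cyclic hopfoid} structure on a symplectic manifold $S$ consists of
\begin{itemize}
\item a symplectic monoid structure $(m,e)$ and a symplectic comonoid structure $(\Delta,\varepsilon)$,
\item a symplectomorphism $I: S \to S$ with $I^2 = id$, called the antipode,
\item a symplectic manifold $Q$ and a symplectomorphism $\theta$ of $Q$ with $\theta^3 = id$, and
\item a partial reduction $J: S \times S \to Q$, called the pairing,
\end{itemize}
such that the following hold, with all compositions strongly transversal:
\begin{enumerate}[(i)]
\item $I \circ m = m \circ (I \times I) \circ \sigma$ and $\Delta \circ I = \sigma \circ (I \times I) \circ \Delta$;
\item $J^t \circ \theta \circ J$ equals the \emph{fusion relation}
\[
F := (I \times id) \circ (m \times id) \circ (id \times \sigma) \circ (\Delta \times id);
\]
\item $\theta \circ J \circ (e \times id) = J \circ (I \times e)$ and $\theta \circ J \circ (id \times \varepsilon^t) = J \circ (\varepsilon^t \times id)$;
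\item $Q = \im J \cup \theta(\im J)$.
\end{enumerate}
\end{defn}

Write $xy$ and $x \star y$ for the sets $m(x,y)$ and $\Delta^t(x,y)$, and put $V = e(pt)$ and $H = \varepsilon^t(pt)$. Then
\begin{equation}\label{F}
F: (x,y) \mapsto (Iz,x') \quad\iff\quad x \in c \star x' \text{ and } z \in cy \text{ for some } c \in S.
\end{equation}

\begin{ex}
For $S = T^*G$ we have $Q = T^*G^{(2)}$, and $J^t$ is the cotangent lift of the inclusion $G^{(2)} \subset G \times G$. Along zero sections, (ii) says that $\theta(g,k) = ((gk)^{-1},g)$. Condition (iii) says that $\theta(1,k) = (k^{-1},1)$, and that $\theta$ carries the pairs with first entry $g$ onto the pairs with second entry $g$.
\end{ex}

Condition (iv) is a normalization, and its purpose is the following.

\begin{lem}\label{lem:unique}
The relation $F$ determines $(Q,\theta,J)$ up to a unique isomorphism.
\end{lem}

\begin{proof}
By (iv), every point of $Q$ lies in at least two of the three sets $\theta^i(\im J)$. By (ii), $(p,p') \in F$ means $\theta Jp = Jp'$. It follows that $\dom J = \dom F \cup \im F$, and that $Jp = Jp'$ exactly when $(p,p')$ lies in $F^t \circ F$ or in $F \circ F^t$. So $F$ determines the domain and the fibers of the surjective submersion
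\[
\dom J \times \mathbb Z/3 \to Q, \qquad (p,i) \mapsto \theta^iJp.
\]
The symplectic form of $Q$ pulls back to the restriction of $\omega \oplus \omega$, so it is determined as well.
\end{proof}

\section{Realizing the Nerve via Reduction}

Let $S$ be any symplectic double groupoid. For $n \ge 0$ put
\[
\Gamma_n := \{(u_0,\dots,u_n) \in S^{n+1} \mid u_0u_1\cdots u_n \text{ is defined and lies in } V\}.
\]
This set is invariant under cyclic permutations. We have $\Gamma_0 = V$, and for $n \ge 1$ the set $\Gamma_n$ is the graph of $u_0 = (u_1 \cdots u_n)^h$ over the composable $n$-tuples. It has dimension $(n+1)\delta$, and multiplicativity of $\omega$ makes it a closed lagrangian submanifold.

By \eqref{int}, $\Gamma_n$ is a subgroupoid of the vertical groupoid $S^{n+1} \rightrightarrows H^{n+1}$. Its base $H_n := \Gamma_n \cap H^{n+1}$ is a copy of the degree $n$ part of the nerve of $H \rightrightarrows M$, so
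\[
\dim H_n = \mu + n(\delta - \mu).
\]
Lifting tangent vectors one entry at a time with Lemma~\ref{lem:corner} shows that $t: \Gamma_n \to H_n$ is a submersion. Thus $\Gamma_n$ is a Lie groupoid. It acts by $x \mapsto u \star x$ on the closed submanifold
\[
Z_n := t^{-1}(H_n) \subseteq S^{n+1}.
\]
Let $N_n$ be the set of orbits, and let $[x]$ be the orbit of $x$.

\begin{prop}\label{prop:N}
$N_n$ is a symplectic manifold of dimension $2\dim H_n$, and $x \mapsto [x]$ is a reduction $S^{n+1} \to N_n$.
\end{prop}

\begin{proof}
The map $(u,x) \mapsto (u \star x,x)$ is a diffeomorphism from the vertically composable pairs in $S^{n+1}$ onto the closed submanifold $\{(x',x) \mid bx' = bx\}$. It carries $\Gamma_n \times_{H_n} Z_n$ onto the orbit relation. This relation is therefore a closed submanifold of $Z_n \times Z_n$ which projects submersively to $Z_n$. By Godement's criterion, $N_n$ is a Hausdorff manifold and $Z_n \to N_n$ is a submersion.

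Since $\omega$ is multiplicative and $\Gamma_n$ is isotropic, the two pullbacks to the orbit relation of the $2$-form on $Z_n$ agree. So this form descends to a closed form on $N_n$. On $Z_n$ its kernel has dimension at most the codimension of $Z_n$, which is $(n+1)\delta - \dim H_n$. This is also the dimension of the orbits, so the form on $N_n$ is non-degenerate and $\dim N_n = 2\dim H_n$. The graph of $x \mapsto [x]$ is then closed, isotropic and of half dimension.
\end{proof}

\begin{ex}
The manifold $N_0 = V\backslash t^{-1}(M)$ is the core of $S$, as realized in \cite[\S3.3]{C1}. The map $x \mapsto [(tx)^h,x]$ identifies $S$ with $N_1$. For $S = T^*G$ with fiberwise addition as vertical product, $\Gamma_n$ is the conormal bundle of $H_n \cong G^{(n)}$, and $N_n = T^*G^{(n)}$.
\end{ex}

With indices read cyclically, the formulas
\[
\beta_i[x] := bx_i \in H, \qquad \kappa_i[x] := (rx_i)^v \star \ell x_{i+1} \in V
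\]
define smooth maps on $N_n$. The second is well defined because $ru_i = \ell u_{i+1}$ for $u \in \Gamma_n$.

Now consider the cyclic bar construction of the horizontal monoid. On $S^{n+1}$, the face $d_i$ replaces $x_i,x_{i+1}$ by their product, with $d_nx = (x_nx_0,x_1,\dots,x_{n-1})$. The degeneracy $s_i$ inserts an arbitrary element of $V$ after $x_i$, and $\tau$ moves $x_n$ to the front. As relations between sets, these satisfy the identities of Connes's cyclic category. For a composite $f: S^{n+1} \to S^{k+1}$ of them, put
\[
N(f) := \{([x],[y]) \mid (x,y) \in f,\ x \in Z_n,\ y \in Z_k\}.
\]

\begin{thrm}\label{thrm:nerve}
These relations make $N_\bullet$ a cyclic object in the symplectic category. The faces are reductions, the degeneracies are coreductions, and all compositions in the simplicial and cyclic identities are strongly transversal.
\end{thrm}

\begin{proof}
\emph{The identities.} Let $(x,y) \in f$ with $y \in Z_k$. Then $x \in Z_n$. Moreover, if $u \in \Gamma_n$ acts on $x$, then $(u \star x,u' \star y) \in f$ for some $u' \in \Gamma_k$. It is enough to check this on generators: take $u' = d_iu$ or $\tau u$, and for $s_i$ insert $ru_i$ after $u_i$. The two statements give the two inclusions in $N(g \circ f) = N(g) \circ N(f)$. Clearly $N(\tau)$ is a symplectomorphism.

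\emph{Faces.} The set $D_i := \{x \in Z_n \mid rx_i = \ell x_{i+1}\}$ is the preimage of $Z_{n-1}$ under the submersion $d_i$, whose fibers have dimension $\delta$. It is a closed invariant submanifold. Its image in $N_n$ is a closed submanifold of dimension $\dim H_n + \dim H_{n-1}$, on which $N(d_i)$ is a surjective submersion. The graph is isotropic by multiplicativity, so $N(d_i)$ is a reduction.

\emph{Degeneracies.} In $Z_{n+1}$ consider
\[
A := \{y \mid y_{i+1} \in V\} \subseteq B := \{y \mid by_{i+1} \in M\}.
\]
Each projection $Z_k \to S$ with $k \ge 1$ is a submersion, because $H_k \to H$ is. So $B$ is a closed invariant submanifold of codimension $\delta - \mu$. For $y \in B$ put $\gamma := \ell y_{i+1} \star y_{i+1}^v$. Let $u$ be obtained from $ty$ by replacing entries $i+1$ and $i+2$ with
\[
\gamma \quad\text{and}\quad \gamma^h\,(ty_{i+1})(ty_{i+2}).
\]
Then $u \in \Gamma_{n+1}$, and $y \mapsto u \star y$ is a smooth retraction of $B$ onto $A$. Hence $A$ submerses onto the image $[B]$ of $B$ in $N_{n+1}$.

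If $y$ and $u' \star y$ both lie in $A$, then $u'_{i+1} \in V$. So deleting entry $i+1$ induces a surjective submersion $[B] \to N_n$, whose graph is $N(s_i)^t$. This graph is isotropic of dimension $\dim H_{n+1} + \dim H_n$. Thus $N(s_i)$ is a coreduction.

\emph{Transversality.} By (F3), only $N(d_j) \circ N(s_i)$ needs attention. It is transversal if the map $D_j \to H$, $y \mapsto by_{i+1}$, is transverse to $M$. If $y_{i+1}$ is not one of the two entries being multiplied, it is an entry of $d_jy \in Z_n$ with $n \ge 1$, and the map is a submersion. Otherwise, vary the two entries while fixing their product. By Lemma~\ref{lem:corner}, this moves $by_{i+1}$ in every direction along an $\ell$-fiber or an $r$-fiber of $H$, and these fibers are transverse to $M$.

Finally, if $y \in A$ is obtained from $x \in Z_n$ by insertion, then
\[
y_{i+1} = rx_i \star \kappa_i[y] = \ell x_{i+1} \star \kappa_{i+1}[y]^v.
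\]
One of $i$ and $i+1$ differs from $j$, and the corresponding value of $\kappa$ is among the values $\kappa_k[d_jy]$. So the ends determine the trajectory continuously, and (F1) applies.
\end{proof}

\section{Double Structures $\to$ Symplectic Category}

Let $S$ be a symplectic double groupoid. Let $m$ and $\Delta^t$ be the horizontal and vertical products, and let $Ix := x^{hv}$. Put
\[
Y := \{(x,y) \in S \times S \mid trx = t\ell y\}.
\]
This is a closed submanifold of codimension $\mu$. Define $J_0: Y \to N_2$ and $\theta: N_2 \to N_2$ by
\[
J_0(x,y) := [((tx)(ty))^h,\,x,\,y], \qquad \theta[x_0,x_1,x_2] := [x_2,x_0,x_1].
\]

Since $H$ is isotropic, $J_0$ pulls the form of $N_2$ back to the restriction of $\omega \oplus \omega$. That restriction has rank at least $4\delta - 2\mu = \dim N_2$, so $J_0$ is a submersion. Its graph is closed, isotropic and of half dimension, so $J_0$ is a partial reduction.

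Let $Q \subseteq N_2$ be the open set of points lying in at least two of the three sets $\theta^i(\im J_0)$. Let $J$ be the restriction of $J_0$ to $J_0^{-1}(Q)$. It is a partial reduction $S \times S \to Q$.

\begin{prop}\label{prop:forward}
These data form a cyclic hopfoid, and $J$ is a reduction if and only if $S$ is full.
\end{prop}

\begin{proof}
The monoid and comonoid come from Theorem~\ref{thrm:Z}, and (i) and (iv) are clear. We verify (ii) and (iii) for $J_0$. Every point of $N_2$ on a trajectory of these equations then lies in two of the sets $\theta^i(\im J_0)$, so passing to $J$ changes nothing.

For (ii), put $a := ((tx)(ty))^h$, so that $\theta J_0(x,y) = [y,a,x]$. This equals $J_0(x',y')$ exactly when some $u \in \Gamma_2$ satisfies
\[
u_0 \star y \in H, \qquad u_1 \star a = x', \qquad u_2 \star x = y'.
\]
These equations force $u = (y^v,x',c^v)$ with $x = c \star y'$, and such a triple lies in $\Gamma_2$ exactly when $x' = I(cy)$. Conversely, suppose that $x = c \star y'$ and $x' = I(cy)$. Then $(x,y) \in Y$ and $bx' = t(cy)^h = a$, so this $u$ acts on $(y,a,x)$ and carries it to $(by,x',y') \in Z_2$. By \eqref{F}, we get $J_0^t \circ \theta \circ J_0 = F$.

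The left side is transversal because $J_0$ is a submersion, and the right side is transversal because $\ell$ is. On both sides the ends determine the trajectory continuously, through $J_0$ on the left and through $c = x \star (y')^v$ on the right.

For (iii), let $(\lambda,y)$ and $(x,a)$ be points of $Y$ with $\lambda \in V$ and $a \in H$. Taking $c = \ell y$ and $c = tx$ in \eqref{F} gives
\[
\theta J_0(\lambda,y) = J_0\bigl(Iy,\,(\ell y)^v \star \lambda\bigr), \qquad
\theta J_0(x,a) = J_0\bigl(((tx)a)^h,\,x\bigr).
\]
As $\lambda$ and $a$ vary, the arguments on the right run through all points of $Y$ in $\{Iy\} \times V$ and $H \times \{x\}$. This proves both equations. The four composites are transversal because $t\ell$ and $tr$ are submersions onto $M$. The unit inserted in a trajectory is recovered continuously from its ends, using $\kappa_1$ for a unit in $V$ and $\beta_1$ or $\beta_2$ for a unit in $H$.

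Suppose that $S$ is full, and let $x \in Z_2$. Choose $u_1$ with $\ell u_1 = r(x_0^v)$ and $bu_1 = tx_1$. Then $u := (x_0^v,u_1,(x_0^vu_1)^h)$ lies in $\Gamma_2$ and acts on $x$. The first entry of $u \star x$ is in $H$, so $[x] \in \im J_0$. Hence $Q = N_2$, and $J = J_0$ is a reduction.

Conversely, suppose that $J$ is surjective, so that $\dom J = \im F$. Let $\lambda \in V$ and $a \in H$ satisfy $t\lambda = \ell a$. We saw that $(\lambda,a) \in \dom J$. So there are $c$ and $y$ for which $c \star a$ is defined and $\lambda = I(cy)$. Then $bc = a$ and $\ell c = \lambda^v$. The corner map $(b,\ell)$ is therefore surjective, and $S$ is full.
\end{proof}

\section{Symplectic Category $\to$ Double Structures}

We must now extract two groupoids from products which are a priori multi-valued. The algebraic step is the following.

\begin{lem}\label{lem:recip}
Let $S$ be a set with an associative multi-valued product and a subset $V$ such that $Vx = \{x\} = xV$ for all $x$. Suppose that
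\begin{enumerate}[(a)]
\item for each $w \in (xy)z$ there is only one $p \in xy$ with $w \in pz$, and
\item there are subsets $D(y) \subseteq S$ such that $z \in xy$ if and only if $x \in zD(y)$.
\end{enumerate}
Then $S$ is a groupoid with units $V$, and $D(y) = \{y^{-1}\}$.
\end{lem}

\begin{proof}
Letting $z$ run through $V$ in (b) shows that $xy$ meets $V$ exactly when $x \in D(y)$. Since $y \in Vy$, (b) also shows that $D(y)$ is nonempty.

Let $w \in D(y)$ and $z \in D(w)$. Some $\lambda \in V$ lies in $zw \subseteq zD(y)$, so $z \in \lambda y$ by (b), and $z = y$. Thus $D(w) = \{y\}$. Applying this to $y \in D(w)$ gives $D(y) = \{w\}$. So $D$ is an involution $y \mapsto y^{-1}$.

If $z,z' \in xy$, then $x$ lies in both $zy^{-1}$ and $z'y^{-1}$. By (a) for $x \in (xy)y^{-1}$, we get $z = z'$. So the product is single-valued, and $\ell y := yy^{-1}$ and $ry := y^{-1}y$ are units. By (b), $(\ell y)y = y = y(ry)$.

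Two units are composable only if they are equal. So if $xy = (x\,rx)(\ell y\,y)$ is defined, then $rx = \ell y$. Conversely, if $rx = \ell y$, then $x = x(yy^{-1}) = (xy)y^{-1}$, so $xy$ is defined.
\end{proof}

\begin{prop}\label{prop:groupoids}
In a cyclic hopfoid, $m$ and $\Delta^t$ are the products of symplectic groupoids. Their inversions $h$ and $v$ satisfy $I = hv = vh$.
\end{prop}

\begin{proof}
Since $\theta^3 = id$, we have $F^t = J^t \circ \theta^2 \circ J$. Composing (iii) with $J^t \circ \theta$ gives, as relations between sets,
\[
F^t \circ (e \times id) = F \circ (I \times e), \qquad F^t \circ (id \times \varepsilon^t) = F \circ (\varepsilon^t \times id).
\]
Evaluate the second equation on the input $Iz$ and the output $(x,y)$, using \eqref{F}. The left side says that $z \in xy$. The right side says that $c \star y$ meets $H$ and $Ix \in c\,(Iz)$ for some $c$. By (i),
\[
z \in xy \iff x \in zD(y), \qquad D(y) := \{Ic \mid c \star y \text{ meets } H\}.
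\]
Next, $I(V) = V$ by (i) and uniqueness of the unit. Evaluating the first equation on the input $Iz$ and the output $(Ix,y)$ gives in the same way
\[
z \in x \star y \iff x \in z \star D'(y), \qquad D'(y) := \{Ic \mid cy \text{ meets } V\}.
\]
Hypothesis (a) of Lemma~\ref{lem:recip} holds for both products, because the associative laws are strongly transversal. So both are groupoid products, and $D(y) = \{y^h\}$ says that $I(y^v) = y^h$. As $I$, $h$ and $v$ are involutions, $I = hv = vh$.

It remains to prove smoothness. By (F2), all the identities and uniqueness statements just used also hold for the tangent relations. Hence $Tm$ is a groupoid product on the set $TS$, with units $TV$.

At any point of $m$, the image of the differential of the third projection $m \to S$ has symplectic orthogonal $\{\zeta \mid (0,0,\zeta) \in Tm\}$. This is zero, since $Tm$ is single-valued. So the projection is a submersion, and
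\[
\Sigma := \{(x,y,\lambda) \in m \mid \lambda \in V\}
\]
is a submanifold whose tangent bundle is defined in the same way from $Tm$ and $TV$. Inverses exist uniquely in $S$ and in $TS$, so the first projections $\Sigma \to S$ and $T\Sigma \to TS$ are bijective. Thus $\Sigma \to S$ is a diffeomorphism, and $h$ is smooth. Since $m$ and $V$ are isotropic, $\omega + h^*\omega = 0$. Theorem~\ref{thrm:Z} now applies to $m$, and the same argument applies to $\Delta^t$.
\end{proof}

\begin{prop}\label{prop:interchange}
These two groupoids form a symplectic double groupoid.
\end{prop}

\begin{proof}
Both $I$ and $v$ reverse the vertical product, so $h = Iv$ preserves it. By Lemma~\ref{lem:int} it suffices to prove \eqref{int}. Since $J$ is single-valued, $J \circ J^t \subseteq id$. Therefore
\[
F \circ F = J^t \circ \theta \circ J \circ J^t \circ \theta \circ J \subseteq J^t \circ \theta^2 \circ J = F^t
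\]
as sets. Let $\grid xyzw$ be a grid. Taking $c = y$ and then $c = z$ in \eqref{F}, we find
\[
\bigl(y \star w,\,(xy)^h\bigr) \overset{F}{\longmapsto} (x^v,w) \overset{F}{\longmapsto} \bigl(I(zw),\,(x \star z)^v\bigr).
\]
So $F$ carries the last pair back to the first. That is, some $c$ satisfies
\[
I(zw) = c \star (xy)^h, \qquad y \star w = I\bigl(c\,(x \star z)^v\bigr).
\]
By (i), these read $zw = (xy)^v \star Ic$ and $y \star w = (x \star z)^h\,(Ic)$. Hence both sides of \eqref{int} are defined and equal to $Ic$.
\end{proof}

\begin{thrm}\label{thrm:main}
On any symplectic manifold, symplectic double groupoid structures are in $1$-$1$ correspondence with cyclic hopfoid structures, where $(Q,\theta,J)$ is taken up to unique isomorphism. The double groupoid is full if and only if $J$ is a reduction.
\end{thrm}

\begin{proof}
Propositions~\ref{prop:forward} and~\ref{prop:interchange} give the two constructions, and neither changes $m$ or $\Delta$. These two relations determine a double groupoid. They also determine a cyclic hopfoid: units are unique, $I = hv$ by Proposition~\ref{prop:groupoids}, and Lemma~\ref{lem:unique} gives $(Q,\theta,J)$. So the constructions are inverse to each other. The last assertion is part of Proposition~\ref{prop:forward}.
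\end{proof}

\section{Back to Symplectic Hopfoids}

We now compare with \cite[Definition 3.6.1]{C1}. Its condition (vi) is the bialgebra law
\begin{equation}\label{vi}
\Delta \circ m = (m \times m) \circ (id \times \sigma \times id) \circ (\Delta \times \Delta).
\end{equation}

\begin{prop}\label{prop:old}
A symplectic double groupoid satisfies \eqref{vi} as an equation of sets if and only if it is full. If moreover the right side is strongly transversal, then $S$ is vacant and $M$ is discrete.
\end{prop}

\begin{proof}
The left side relates $(p,p')$ to $(q,q')$ when $pp' = q \star q'$. The trajectories of the right side are the grids, with ends $(x \star z,y \star w)$ and $(xy,zw)$. By \eqref{int}, the right side is contained in the left.

If $S$ is full and $pp' = q \star q'$, choose $x$ with $tx = tp$ and $\ell x = \ell q$. Then $y = x^hq$, $z = x^v \star p$ and $w = y^v \star p'$ complete a grid with the required ends. Conversely, if $(a,\lambda) \in H \times_M V$, then $aa^h = \lambda \star \lambda^v$, and a grid with these ends has $tx = a$ and $\ell x = \lambda$.

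Finally, the ends of the grid $\grid{x}{x^h}{x^v}{x^{hv}}$ depend only on $(tx,\ell x)$. Strong transversality thus makes $(t,\ell)$ injective. An injective submersion preserves dimension, so $2\delta = 2\delta - \mu$.
\end{proof}

One might try to keep the data of \cite{C1} and change only the diagrams. These \emph{hopfoid data} are the $*$-comonoids $S$ and $C$, the target and source $L,R: S \to C$, the unit $E: C \to S$, the product $m$ and the antipode $I$. By a \emph{diagram} we mean an equation between two composites built from these relations, identities, exchanges of factors and diagonals $pt \to X \times \overline X$, using products, bars and transposes. It \emph{holds strongly} if both composites are strongly transversal and they are equal.

We need three examples. The first is the full double groupoid $T^*\R$ coming from the unit groupoid $\R \rightrightarrows \R$. Here $C = S$, all products are fiberwise addition, and $L = R = E = I = id$.

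For the other two, let $k \in \{1,2\}$, and let $S_k := \{1,a,\lambda\} \sqcup X$ with $|X| = 2^k - 1$, regarded as a symplectic manifold of dimension zero. Each groupoid structure is a disjoint union of two elementary abelian $2$-groups, with units listed first:
\[
\text{horizontal: } \{1,a\} \text{ and } \{\lambda\} \cup X, \qquad
\text{vertical: } \{1,\lambda\} \text{ and } \{a\} \cup X.
\]
Take $C = pt$, $L = R = \varepsilon$ and $E = e$, and let $I$ and $*$ be the identity.

Identify $S_1$ with $\mathbb F_2^2$ so that $1 = (0,0)$, $a = (1,0)$ and $\lambda = (0,1)$. Each product adds one coordinate and fixes the other, so $S_1$ is a full double groupoid, and these are its hopfoid data. In contrast, $S_2$ is not a double groupoid: for $x \ne y$ in $X$ we have $t(xy) = a$ but $(tx)(ty) = 1$.

\begin{thrm}\label{thrm:nogo}
Every diagram which holds strongly for $T^*\R$ and $S_1$ holds strongly for $S_2$. Hence no family of strongly transversal diagrams in the hopfoid data characterizes symplectic double groupoids, or the full ones, even among pairs of symplectic groupoid structures.
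\end{thrm}

The moves below are the spider and copying rules of Coecke and Duncan \cite{CD}. The uniqueness step is a simple case of the decomposition theory of Cunningham and Edmonds \cite{CE}, and we prove it directly.

\begin{proof}
Draw each side of the diagram as a graph. It has a vertex for each structure relation, an edge for each factor passed between them, and a \emph{leg} for each input or output. A trajectory is a labeling of the edges and legs.

\emph{The graphs are forests.} For $T^*\R$, call the fiber coordinate the current, with its sign reversed on barred factors. Each vertex says that the base points agree and that the current is conserved. A cycle would carry a nonzero circulating current, giving a nonzero trajectory with zero ends. Strong transversality excludes this.

\emph{Reduction.} For $S_1$ and $S_2$ we may erase $C$, $I$ and $*$. Call a vertex \emph{white} if it is $m$, $e$ or a transpose of these, and \emph{black} if it is $\Delta$, $\varepsilon$ or a transpose of these. At a white vertex the labels must lie in one horizontal group and multiply to its unit. At a black vertex the same holds for the vertical groups. Use this rule for vertices of any positive valence, and consider the following moves.
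\begin{enumerate}[(1)]
\item Contract an edge between vertices of one color, unless both are univalent.
\item Erase a bivalent vertex.
\item If a univalent vertex is joined to a vertex of the other color, remove both, and cap each loose edge with a copy of the univalent vertex.
\end{enumerate}
Each move gives a bijection on labelings which preserves the labels of the legs. For (3), this holds because $V$ is one of the vertical groups and $H$ is one of the horizontal groups.

The moves reduce the number of edges, so they terminate. An edge joining two univalent vertices of one color has two labelings. Since the constant labeling $1$ always exists, strong transversality for $S_1$ excludes such a component. We thus reach, for both values of $k$ at once, a \emph{reduced} forest. Each component is a capped leg, a bare edge joining two legs, or a tree whose vertices have valence at least three and alternate in color. Working inward from the legs shows that a labeling of a reduced forest is determined by its ends. So both composites are strongly transversal for $S_2$.

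\emph{Uniqueness.} It remains to show that the relation for $S_1$ determines the reduced forest. Write labels as $(\alpha,\beta) \in \mathbb F_2^2$. The $\alpha$'s agree at black vertices and sum to zero at white ones. The $\beta$'s do the opposite.

Given an uncapped leg $i$, we build a labeling with $\alpha_i = 1$ by spreading the value $1$ away from $i$, along all edges at a black vertex and along one further edge at a white vertex. At a white vertex we can always turn away from a given leg $j$. Hence $\alpha_i$ vanishes identically only if $i$ has a white cap. For uncapped legs, $\alpha_i = \alpha_j$ holds identically exactly when $i$ and $j$ share a black vertex or a bare edge. The same holds for $\beta$ with the colors exchanged. So the relation detects the caps, the bare edges, and the pairs of legs sharing a vertex, together with its color.

Suppose that two reduced forests give the same relation. If one has only caps and bare edges, they are equal. Otherwise some legs $i$ and $j$ share a vertex, of the same color in both. Cap $j$ with that color and apply (1) and (2). The resulting reduced forests have equal relations and fewer legs, so they agree by induction. Each original forest is recovered by splitting the leg $i$ with a trivalent vertex of that color and applying (1) if possible. So the original forests agree, and the two composites are equal for $S_2$.
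\end{proof}

\section{Symplectic Orbifolds}

A \emph{simplicial symplectic manifold} is a simplicial object in the symplectic category with strongly transversal compositions. A \emph{$*$-structure} on it is an involutive isomorphism with its opposite. Its \emph{induced groupoid} \cite[\S4.4]{C1} is obtained by restricting to the common domain of the faces in each positive degree, and to the image of that domain in degree zero, provided that the result is the nerve of a Lie groupoid.

Ca\~nez conjectured that every symplectic orbifold arises in this way. For an \'etale presentation the ordinary nerve already works, so the real question concerns a prescribed presentation. We follow his proposal to use Gotay's coisotropic embedding \cite{G}. The new points are to make a single choice for all degrees and to keep the whole non-degenerate locus.

\begin{thrm}\label{thrm:orb}
Let $G \rightrightarrows G_0$ be a Hausdorff Lie groupoid with discrete isotropy groups. Let $\omega_0$ be a closed $2$-form on $G_0$ whose pullbacks by source and target agree and whose kernel $K_0$ is the tangent distribution of the orbits. Then $G$, with the form $\omega_0$, is the induced groupoid of a simplicial symplectic manifold with a $*$-structure. In particular, \cite[Conjecture 4.5.1]{C1} holds.
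\end{thrm}

\begin{proof}
Let $G_n$ be the nerve, with vertex maps $v_0,\dots,v_n: G_n \to G_0$. The form $\omega_n := v_i^*\omega_0$ does not depend on $i$. Let $K_n$ be its kernel. The map $(dv_i)_i: K_n \to \bigoplus_i v_i^*K_0$ is injective because the isotropy is discrete, and bijective by rank.

Choose a projection $\pi_0: TG_0 \to K_0$, and let $\pi_n := (\pi_0\,dv_i)_i: TG_n \to K_n$. Every simplicial operator $f: G_n \to G_k$ satisfies $f^*\omega_k = \omega_n$ and $df\,\pi_n = \pi_k\,df$, and it induces isomorphisms $TG_n/K_n \to TG_k/K_k$ on fibers. On the bundle $p: K_n^* \to G_n$ define
\[
\alpha_n|_\xi := \xi \circ \pi_n \circ dp, \qquad \Omega_n := p^*\omega_n + d\alpha_n.
\]
Let $\Lambda_f \subseteq K_n^* \times K_k^*$ be the relation $(g,df^*\xi) \mapsto (f(g),\xi)$. It is a closed submanifold of half dimension on which $\alpha_n = \alpha_k$, and hence $\Omega_n = \Omega_k$. These relations compose functorially. The ends of a trajectory determine it smoothly, and the same is true of tangent trajectories.

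We claim that, at related points, $\Omega_n$ is non-degenerate exactly when $\Omega_k$ is. The distribution $W_n := (dp)^{-1}K_n$ is tangent to the cotangent bundles of the leaves of $K_n$, and $\Omega_n$ restricts to their canonical form. So $TK_n^* = W_n \oplus W_n^\perp$, with $W_n^\perp \cong TG_n/K_n$.

A tangent space $\Lambda$ of $\Lambda_f$ meets $\overline{W_n} \oplus W_k$ in the tangent space $\Lambda_0$ of a cotangent lift, which is lagrangian there. Since $\Lambda$ is isotropic, $\Lambda = \Lambda_0 \oplus \Lambda_1$ with $\Lambda_1 \subseteq W_n^\perp \oplus W_k^\perp$. This $\Lambda_1$ is the graph of the isomorphism induced by $df$. Being isotropic, it identifies the forms on $W_n^\perp$ and $W_k^\perp$, which proves the claim.

Let $P_n \subseteq K_n^*$ be the open set where $\Omega_n$ is non-degenerate. It contains the zero section, where $\Omega_n$ is the sum of $\omega_n$ on $\ker\pi_n$ and the canonical form on $K_n \oplus K_n^*$. By the claim, the $\Lambda_f$ restrict to canonical relations $P_n \to P_k$ which still compose functorially. A composite of canonical relations is transversal when every tangent trajectory with zero ends vanishes, so these composites are strongly transversal by (F1). Reversing strings of arrows permutes the $v_i$, and so lifts in the same way to a $*$-structure.

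The domain of the $i$-th face consists of the covectors whose $i$-th component vanishes. The common domain of the faces is therefore the zero section $G_n$, and the relations restrict there to the maps of the nerve. Finally, $\Omega_0$ restricts to $\omega_0$ on $G_0$.
\end{proof}

\section{Further Directions}

Theorem~\ref{thrm:main} concerns structures and their isomorphisms. We have not treated Morita equivalence, which the questions about symplectic stacks in \cite[Chapter 5]{C1} require. The nerve $N_\bullet$ seems a natural place to define it, since it exists without any fullness or regularity hypothesis.

\begin{thebibliography}{CMS}

\bibitem[BS]{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[C1]{C1} S. Ca\~nez, \emph{Double Groupoids, Orbifolds, and the Symplectic Category}, Ph.D. thesis, Berkeley, 2011, arXiv:1105.2592.

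\bibitem[C2]{C2} S. Ca\~nez, \emph{Double groupoids and the symplectic category}, J. Geom. Mech. 10 (2018), arXiv:1707.07047.

\bibitem[Ca]{Ca} A. S. Cattaneo, \emph{Coisotropic submanifolds and dual pairs}, arXiv:1306.3249.

\bibitem[CD]{CD} B. Coecke and R. Duncan, \emph{Interacting quantum observables: categorical algebra and diagrammatics}, New J. Phys. 13 (2011).

\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. 198 (1998).

\bibitem[CMS]{CMS} I. Contreras, R. A. Mehta and W. H. Stern, \emph{Frobenius and commutative pseudomonoids in the bicategory of spans}, arXiv:2311.15342.

\bibitem[CrM]{CrM} P. Crooks and M. Mayrand, \emph{Symplectic reduction along a submanifold}, arXiv:2107.03198.

\bibitem[CE]{CE} W. H. Cunningham and J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980).

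\bibitem[G]{G} M. J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem[HCC]{HCC} C. Heunen, I. Contreras and A. S. Cattaneo, \emph{Relative Frobenius algebras are groupoids}, arXiv:1112.1284.

\bibitem[KR]{KR} M. Khalkhali and B. Rangipour, \emph{Invariant cyclic homology}, K-Theory 28 (2003).

\bibitem[LW]{LW} J.-H. Lu and A. Weinstein, \emph{Groupo\"ides symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989).

\bibitem[MT]{MT} R. A. Mehta and X. Tang, \emph{From double Lie groupoids to local Lie $2$-groupoids}, arXiv:1012.4103.

\bibitem[S]{S} L. Stefanini, \emph{On the integration of LA-groupoids and duality for Poisson groupoids}, arXiv:math/0701231.

\bibitem[W]{W} A. Weinstein, \emph{A note on the Wehrheim--Woodward category}, J. Geom. Mech. 3 (2011).

\bibitem[Z]{Z} S. Zakrzewski, \emph{Quantum and classical pseudogroups I, II}, Comm. Math. Phys. 134 (1990).

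\end{thebibliography}

\end{document}
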